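\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\numberwithin{equation}{section}

\begin{document}

\title[Criteria for visibility in convex domains]
{Criteria for the visibility of Kobayashi geodesics in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bracci, Nikolov and Thomas proved that a smooth bounded convex domain with finitely many boundary points of infinite type has the visibility property for Kobayashi geodesics.

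We give conditions which are both necessary and sufficient. An arbitrary bounded convex domain $D\subset\C^2$ has the visibility property if and only if $\log\dist(\cdot,D)$ satisfies a uniform integrability condition on the complex lines which miss $D$. This condition is necessary in every dimension. It is sufficient for smooth domains with at most one direction of infinite type at each point, but not for all smooth domains in $\C^3$. For Dini-smooth convex domains of any dimension, we characterize visibility by means of analytic discs in the complex tangent hyperplanes. We also show that a smooth convex domain has the visibility property unless some complex line has infinite order of contact with the boundary along a whole segment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D\subset\C^n$, $n\ge2$, be a bounded convex domain. Informally, $D$ has the \emph{visibility property} if a Kobayashi geodesic with endpoints near two distinct boundary points cannot stay near $\partial D$ all the way (see Definition~\ref{defvis}).

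Bharali and Zimmer \cite{BZ} established this property for Goldilocks domains. Bracci, Nikolov and Thomas \cite[Theorem 1.1]{BNT} established it when $\partial D$ is $\mathcal C^\infty$ and has finitely many points of infinite type. Larger exceptional sets were allowed in \cite{CMS,BZ2}: by \cite[Theorem 1.4]{BZ2}, it is enough that the non-Goldilocks points form a totally disconnected set. For $n=2$ and $\mathcal C^{1,\alpha}$ boundary, \"Okten \cite{Okt} showed that visibility can fail only if $\partial D$ contains a complex tangential segment of non-Goldilocks points. Without any regularity, visibility was recently proved for strictly convex domains by Nikolov and Sarkar \cite{NS}, and for $\C$-strictly convex domains by Nikolov \cite{Nik}.

In the opposite direction, the known results do not decide even the model domains $\Omega_\psi$ of \cite[Section 5]{BNT}, and Bracci and \"Okten \cite[Section 3]{BO} point out the difficulty of characterizing visibility by the Euclidean geometry of $\partial D$. Our first result gives such a characterization for all bounded convex domains in $\C^2$.

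For a complex affine line $L$ with $L\cap D=\emptyset$, consider the planar convex sets
\[
L_s:=\{z\in L:\dist(z,D)<s\},\qquad s>0.
\]
We say that $D$ satisfies condition \eqref{L} if, for every $c>0$,
\begin{equation}\label{L}\tag{L}
\lim_{\eps\to0}\ \sup_{L\cap D=\emptyset}\ \int_{\{0<s<\eps\,:\ \diam L_s\ge c\}}\area(L_s)\,\frac{ds}{s}=0 .
\end{equation}

\begin{thm}\label{main}
Let $D\subset\C^n$ be a bounded convex domain. If $D$ has the visibility property, then it satisfies \eqref{L}. The converse holds in each of the following cases:
\begin{enumerate}
\item[(a)] $n=2$, with no assumption on $\partial D$;
\item[(b)] $\partial D$ is $\mathcal C^\infty$ and, at each boundary point, at most one complex line has infinite order of contact with $\partial D$.
\end{enumerate}
\end{thm}

By Fubini's theorem, $\int_0^\eps\area(L_s)\,ds/s$ is the integral over $L$ of $\log^+(\eps/\dist(\cdot,D))$. Hence:

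\begin{cor}\label{logint}
Let $D\subset\C^n$ be a bounded convex domain with the visibility property. If a complex line $L$ misses $D$ and contains a nontrivial segment of $\partial D$, then $\log\dist(\cdot,D)$ is locally integrable on $L$.
\end{cor}

The domain $\Omega_\psi$ is given near $0$ by $\Re z_2>\psi(\Re z_1)+\chi_2(\Im z_2)$, so the line $L=\{z_2=0\}$ has $\area(L_s)\ge c\,\psi^{-1}(s)$. Thus $\Omega_\psi$ fails the visibility property whenever the Goldilocks integral $\int_0\psi^{-1}(s)\,ds/s$ diverges. This failure was known for $\psi(x)=o(e^{-c/x})$ \cite{BNT,Okt}. In the remaining range, \cite{Okt} produces escaping quasi-geodesics with multiplicative constant $\lambda>1$, but not geodesics. Example~\ref{nonunif} shows that the uniformity in \eqref{L} is needed.

In any dimension, we obtain the following extension of \cite[Theorem 1.1]{BNT}.

\begin{thm}\label{contact}
Let $D\subset\C^n$ be a bounded convex domain with $\mathcal C^\infty$ boundary. Assume that no complex line has infinite order of contact with $\partial D$ at all points of a nontrivial segment of that line. Then $D$ has the visibility property.
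\end{thm}

So flatness in directions transversal to the complex line of a boundary segment is harmless (see Example~\ref{transv}). It is natural to ask whether \eqref{L} characterizes visibility in every dimension. It does not.

\begin{thm}\label{counter}
There is a bounded convex domain in $\C^3$ with $\mathcal C^\infty$ boundary which satisfies \eqref{L} and does not have the visibility property.
\end{thm}

A criterion valid in all dimensions is obtained by passing from lines to analytic discs in hyperplanes. Let $\HH$ be the upper half-plane. Let $\mathcal F_D$ be the family of holomorphic maps $F:\HH\to\C^n$ such that $F(\HH)$ lies in some complex affine hyperplane missing $D$, and
\[
\sup_{\HH}\dist(F,D)\le1,\qquad\int_\R\dist(F(x),D)\,dx\le1 .
\]
Here $F(x)$ denotes the boundary value, which exists almost everywhere. Consider the condition
\begin{equation}\label{H}\tag{H}
\lim_{a\to\infty}\ \sup_{F\in\mathcal F_D}\ \sup_{t\ge a}\|F(ia)-F(it)\|=0 .
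\end{equation}

\begin{thm}\label{discs}
Let $D\subset\C^n$ be a bounded convex domain. If $D$ has the visibility property, then it satisfies \eqref{H}. If $\partial D$ is Dini-smooth, the converse holds.
\end{thm}

Condition \eqref{H} does not involve the Kobayashi metric, but it is less explicit than \eqref{L}. We do not know whether it is sufficient when $n\ge3$ and $\partial D$ is not Dini-smooth. In that generality we prove the following.

\begin{thm}\label{segment}
Let $D\subset\C^n$ be a bounded convex domain without the visibility property. Then some complex line missing $D$ contains a nontrivial segment of $\partial D$ made of non-Goldilocks points.
\end{thm}

This contains \cite[Theorem 2]{Nik}. It also removes from \"Okten's result both the regularity assumption and the restriction $n=2$; the case $n\ge3$ was left open in \cite[Section 4]{Okt}.

The paper is organized as follows. Section~\ref{prel} collects the tools we use. In Section~\ref{secdiscs} we average an analytic disc with a complex geodesic; this is the source of all our necessary conditions, and leads to Theorem~\ref{discs}. In Section~\ref{secslices} we prove Theorem~\ref{segment} and all of Theorem~\ref{main} except case (b). That case and Theorem~\ref{contact} are proved in Section~\ref{secinf}. Section~\ref{secex} contains the examples and the proof of Theorem~\ref{counter}.

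\section{Definitions and Preliminaries}\label{prel}

Throughout, $D$ is a bounded convex domain, translated so that $B(0,r_0)\subset D\subset B(0,R)$. We write $k_D$ for the Kobayashi distance, normalized by $k_\D(0,r)=\tanh^{-1}r$, and $\kappa_D$ for the Kobayashi--Royden metric. Thus $k_\HH(ia,it)=\frac12\log(t/a)$ for $0<a\le t$. We set
\[
\rho(z):=k_D(0,z),\qquad\delta_D(z):=\dist(z,\C^n\setminus D),\qquad d(z):=\dist(z,D).
\]
The function $d$ is convex and $1$-Lipschitz. For a bounded holomorphic map $F$, Jensen's inequality shows that $d\circ F$ is at most the Poisson integral of its boundary values.

The letter $C$ denotes positive constants which may change from line to line. They depend only on $D$ and on the numbers $c$ and $M$, once these are fixed.

The space $(D,k_D)$ is proper, and any two points are joined by a \emph{geodesic}, that is, an isometric image of an interval.

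\begin{defn}\label{defvis}
The domain $D$ has the \emph{visibility property} if any two distinct points of $\partial D$ have neighborhoods $U,V$ such that all geodesics from $U\cap D$ to $V\cap D$ meet one compact subset of $D$.
\end{defn}

By \cite[Proposition 2.5]{BNT}, this holds if and only if the Gromov product
\[
(x|y)_0:=\tfrac12\big(\rho(x)+\rho(y)-k_D(x,y)\big)
\]
stays bounded whenever $x$ and $y$ tend to distinct boundary points.

Following \cite{BZ2}, $p\in\partial D$ is a (local) \emph{Goldilocks point} if it has a neighborhood $U$ with $\int_0^1M_U(r)\,dr/r<\infty$, where
\[
M_U(r):=\sup\{1/\kappa_D(z;X):z\in D\cap U,\ \delta_D(z)\le r,\ \|X\|=1\}.
\]
The growth condition on $k_D$ which is also required in \cite{BZ2} is automatic for convex domains.

The boundary is \emph{Dini-smooth} if it is $\mathcal C^1$ and the modulus of continuity $\omega_\nu$ of its unit normal satisfies $\int_0^1\omega_\nu(t)\,dt/t<\infty$. In that case, by \cite[Corollary 8]{NA},
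\begin{equation}\label{dini}
\delta_D(z)\le Ce^{-2\rho(z)},\qquad z\in D.
\end{equation}

We use two facts from the theory of Lempert and Royden--Wong; see \cite{Lem} and \cite[Section 11.2]{JP}. Put $z\cdot w:=\sum z_jw_j$.
\begin{itemize}
\item Any two points of $D$ lie on a \emph{complex geodesic}, that is, a holomorphic isometry $\varphi:\D\to D$. Consequently, if $k_D(x,y)\le k_\D(a,b)$, there is a holomorphic $\chi:\D\to D$ with $\chi(a)=x$ and $\chi(b)=y$.
\item Every complex geodesic $\varphi$ has a \emph{dual map} $\tilde\varphi\in H^1(\D,\C^n)$, $\tilde\varphi\not\equiv0$, such that for almost every $\zeta\in\partial\D$,
\begin{equation}\label{dual}
\Re\big[\bar\zeta\,\tilde\varphi(\zeta)\cdot(\varphi(\zeta)-z)\big]\ge0\quad\text{for all }z\in\overline D.
\end{equation}
\end{itemize}

If $w$ is holomorphic on $D$ and $\Re w>0$, the Schwarz--Pick lemma gives
\begin{equation}\label{pick}
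|w(z')-w(z)|\le\big(e^{2k_D(z,z')}-1\big)\Re w(z).
\end{equation}
Let $h:=\frac12\log\frac32$. Affine functions $w$ yield two standard estimates (cf.\ \cite{NT}):
\begin{gather}
\delta_D(z)\ge r_0e^{-2\rho(z)},\label{depth}\\
k_D(x,x')\le h\ \Longrightarrow\ x+\zeta(x'-x)\in D\ \text{ for }|\zeta|<2.\label{step}
\end{gather}
For \eqref{depth}, let $\Re w$ be the distance to a supporting hyperplane at a boundary point nearest to $z$. For \eqref{step}, if $x+\zeta(x'-x)\notin D$, take $w$ vanishing at that point. Then $|w(x)|=|\zeta|\,|w(x')-w(x)|\le\frac12|\zeta|\,|w(x)|$, so $|\zeta|\ge2$.

Finally, for $y\in D$ and $T\ge0$, define
\begin{gather*}
E_T(y):=\{z\in D:k_D(z,y)\le\rho(y)-T\},\\
\omega(T):=\sup\{\|x-y\|:y\in D,\ x\in E_T(y)\}.
\end{gather*}
The function $\omega$ is nonincreasing. The splitting of geodesics in the next proof is the one used in \cite{NS,Nik}.

\begin{lemma}\label{modulus}
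The domain $D$ has the visibility property if and only if $\omega(T)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
If $x\in E_T(y)$, then $\rho(x),\rho(y)\ge T$ and $(x|y)_0\ge T$. So if $\omega\not\to0$, the Gromov product is unbounded along two sequences tending to distinct boundary points.

Conversely, let $T=(x|y)_0$. Then $k_D(x,y)$ is the sum of the nonnegative numbers $\rho(x)-T$ and $\rho(y)-T$. A geodesic from $x$ to $y$ therefore meets $E_T(x)\cap E_T(y)$, and $\|x-y\|\le2\omega(T)$. If $\omega\to0$, this bounds $T$ when $\|x-y\|$ is bounded from below.
\end{proof}

\section{Analytic discs near the boundary and the proof of Theorem~\ref{discs}}\label{secdiscs}

The next proposition concerns discs which may leave $D$ slightly. We shrink a complex geodesic by an outer function, just enough to absorb the excess, and then take a convex combination of the two discs. No regularity of $\partial D$ is needed.

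\begin{prop}\label{transfer}
Let $12\le a\le t$. Let $F:\HH\to\C^n$ be holomorphic, with $d\circ F\le1$, $F(it)\notin D$, and
\begin{equation}\label{energy}
\frac1\pi\int_\R d(F(x))\,\frac{t^2}{x^2+t^2}\,dx\le3 .
\end{equation}
Then $\|F(ia)-F(it)\|\le C\,\omega\big(\frac12\log\frac a4\big)$.
\end{prop}

\begin{proof}
Let $u(x):=d(F(x))\in[0,1]$, and let $P[u]$ be its Poisson integral. Choose a holomorphic $g:\HH\to\D$ with $\log|g|=-1/t-P[u]$. By \eqref{energy}, $1-|g(it)|\le4/t$.

Since $F(it)\notin D$ and $\rho\to\infty$ at $\partial D$, there is $\theta\in(0,1)$ such that $y:=\theta F(it)\in D$ and
\begin{equation}\label{rhoy}
\rho(y)=k_\D(0,g(it))\ge\tfrac12\log\tfrac t4 .
\end{equation}
In particular $\rho(y)\ge\frac12\log3$. Hence $\|y\|\ge r_0/2$, and $\theta\ge r_0/(2R+2)$.

Take a complex geodesic $\varphi$ with $\varphi(0)=0$ and $\varphi(g(it))=y$. Set
\[
\Phi_1:=\varphi\circ g,\qquad\Phi_2:=(1-\lambda)\Phi_1+\lambda\theta F,\qquad\lambda:=\frac{r_0}{r_0+3}.
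\]
For almost every real $x$, \eqref{depth} gives
\[
\delta_D(\Phi_1(x))\ge r_0\frac{1-|g(x)|}{1+|g(x)|}\ge r_0\tanh\frac{u(x)}2\ge\frac{r_0}3u(x).
\]
By convexity $d(\theta F(x))\le u(x)$, so $\theta F(x)=z+e$ with $z\in\overline D$ and $\|e\|\le u(x)$. Therefore
\[
\Phi_2(x)=(1-\lambda)\Big(\Phi_1(x)+\frac{r_0}3e\Big)+\lambda z\in\overline D .
\]
As $\Phi_2$ is bounded, $\Phi_2(\HH)\subset\overline D$. Since $\Phi_2(it)=y\in D$, the maximum principle gives $\Phi_2(\HH)\subset D$.

Both $\Phi_1$ and $\Phi_2$ send $it$ to $y$. By \eqref{rhoy},
\[
k_D(\Phi_j(ia),y)\le\tfrac12\log\tfrac ta\le\rho(y)-\tfrac12\log\tfrac a4,\qquad j=1,2 .
\]
Thus $\|\Phi_j(ia)-y\|\le\omega(\frac12\log\frac a4)$. The result follows from the identity
\[
\lambda\theta\,(F(ia)-F(it))=(\Phi_2(ia)-y)-(1-\lambda)(\Phi_1(ia)-y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{discs}]
Proposition~\ref{transfer} applies to every $F\in\mathcal F_D$ and all $t\ge a\ge12$. With Lemma~\ref{modulus}, it shows that visibility implies \eqref{H}.

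Now let $\partial D$ be Dini-smooth. Let $x\in E_T(y)$, $x\ne y$, and put $a:=e^{2T}$ and $t:=e^{2\rho(y)}$, so that $a<t$. Let $p\in\partial D$ be nearest to $y$, let $\nu$ be the outer unit normal at $p$, and put $w(z):=\langle p-z,\nu\rangle$. Then $\Re w>0$ and $|w|\le2R$ on $D$. By \eqref{dini} and \eqref{pick},
\begin{equation}\label{wsmall}
w(y)=\delta_D(y)\le C/t,\qquad|w(x)|\le C/a .
\end{equation}

We first construct a harmonic majorant of $\zeta\mapsto d(p+\zeta\nu)$. The function $q(\tau):=d(p+i\tau\nu)$, $\tau\in\R$, is convex, and $q(\tau)\le|\tau|$. For small $\tau$ we have $q(\tau)\le C|\tau|\omega_\nu(C|\tau|)$, uniformly in $p$. So $\int_Iq(\tau)\tau^{-2}d\tau\le C$, where $I:=[-2R-1,2R+1]$.

Let $U$ be the Poisson integral, in the right half-plane, of the function equal to $q(\tau)$ at $i\tau$ for $\tau\in I$, and to $0$ elsewhere. Then $U(\sigma)\le C\sigma$ for $\sigma>0$. If moreover $|\sigma+i\tau|\le2R$, the convexity of $q$ gives
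\[
U(\sigma+i\tau)\ge\frac1\pi\int_{-1}^1\frac{\sigma\,q(\tau+\xi)}{\sigma^2+\xi^2}\,d\xi\ge\frac{q(\tau)}C .
\]
Hence the positive harmonic function $V(\zeta):=\Re\zeta+CU(\zeta)$ satisfies $V(w(y))\le C/t$, and $d(p+\zeta\nu)\le V(\zeta)$ for $\Re\zeta>0$, $|\zeta|\le2R$.

Choose a holomorphic $\chi:\HH\to D$ with $\chi(ia)=x$ and $\chi(it)=y$. Put
\[
F_0:=\tfrac12\big(\chi+p+(w\circ\chi)\nu\big).
\]
This map takes values in the hyperplane $\{w=0\}$, which misses $D$, and $F_0(it)=p$. By convexity, $d\circ F_0\le V\circ w\circ\chi$. A positive harmonic function dominates the Poisson integral of its boundary values. Evaluating at $it$, we get
\[
\int_\R Q(\xi)\,d(F_0(\xi))\,d\xi\le C,\qquad\text{where }Q(\zeta):=\frac{t^2}{t^2+\zeta^2}.
\]

For $0<\lambda\le1$ let $F:=p+\lambda Q\,(F_0-p)$. The pole of $Q$ at $it$ cancels, so $F$ is bounded and holomorphic on $\HH$, with values in $\{w=0\}$. On $\R$ we have $0<Q\le1$, hence $d\circ F\le\lambda Q\,(d\circ F_0)$. Thus $F\in\mathcal F_D$ for some $\lambda$ depending only on $D$. Moreover $F(is)\to p$ as $s\to\infty$. Since $Q(ia)\ge1$, \eqref{wsmall} yields
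\[
\|F(ia)-p\|\ge\frac\lambda2\|x-p+w(x)\nu\|\ge\frac\lambda2\Big(\|x-y\|-\frac Ca\Big).
\]
So \eqref{H} implies $\omega(T)\to0$, and Lemma~\ref{modulus} concludes the proof.
\end{proof}

\section{Visibility and the area of slices}\label{secslices}

\subsection{Necessity of condition (L)}
Fix a smooth function $\beta\not\equiv0$ with support in $(1,2)$ and $0\le\beta\le1$. Let
\[
K(\zeta):=\frac1\pi\int_\R\frac{\beta(\xi)}{\xi-\zeta}\,d\xi,\qquad\zeta\in\HH .
\]
Then $K$ extends continuously to $\overline\HH$, with $\Im K=\beta$ on $\R$ and $K(0)>0$. Also $K_0:=\sup|K|<\infty$, $|K(\zeta)-K(0)|\le C|\zeta|$ and $|K(\zeta)|\le C/|\zeta|$.

Given real numbers or real vectors $b_{j_0},\dots,b_{j_1}$, put
\begin{equation}\label{deff}
f(\zeta):=\sum_{j=j_0}^{j_1}K(2^{-j}\zeta)\,b_j,\qquad B:=\sum_{j=j_0}^{j_1}\|b_j\| .
\end{equation}
On $[2^j,2^{j+1}]$, $j_0\le j\le j_1$, we have $\Im f(x)=\beta(2^{-j}x)b_j$, and $\Im f=0$ on the rest of $\R$. Furthermore $\|f\|\le K_0B$, and
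\begin{equation}\label{fest}
\Big\|f(ia)-f(it)-K(0)\sum_jb_j\Big\|\le CB\Big(\frac a{2^{j_0}}+\frac{2^{j_1}}t\Big),\qquad a,t>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}, necessity]
Suppose that \eqref{L} fails for some $c>0$. Then there is $\eta>0$ such that, for arbitrarily small $\eps$, we can find a line $L$ missing $D$ and $s_0\in(0,\eps)$ with
\[
\diam L_{s_0}\ge c,\qquad\int_{s_0}^\eps\area(L_s)\frac{ds}s\ge\eta .
\]
Choose $p\in L$ and a unit vector $v$ with $p\pm\frac c3v\in L_{s_0}$. For $s\in[s_0,1]$ let
\[
w_\pm(s):=\sup\{b\ge0:p\pm ibv\in L_s\}.
\]
If $p+(\xi+ib)v\in L_s$, then $|\xi|\le2R+2$. Joining this point to one of the points $p\pm\frac c3v$, we see that $p+\frac{ibc}{3|\xi|+c}v\in L_s$. Hence $\area(L_s)\le C(w_+(s)+w_-(s))$. Replacing $v$ by $-v$ if necessary, we may assume that $\int_{s_0}^\eps w_+(s)\,ds/s\ge\eta/C$.

Let $j_0\le j\le j_1$ be the integers with $s_0\le4^{-j}<4\eps$. Since $w_+$ is nondecreasing, $\sum_jw_+(4^{-j})\ge\eta/C$. So we can choose numbers $0\le b_j\le\frac12w_+(4^{-j})$ whose sum is a constant $B>0$, independent of $\eps$, with $K_0B\le c/6$. Define $f$ by \eqref{deff}, and let $F:=p+fv$. This map takes values in $L$.

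For real $x$, the point $F(x)$ is the midpoint of $p+2\Re f(x)\,v\in L_{s_0}$ and $p+2i\Im f(x)\,v$. Thus $d(F(x))\le4^{-j}\le4x^{-2}$ on $[2^j,2^{j+1}]$ for $j_0\le j\le j_1$, and $d(F(x))\le s_0$ elsewhere.

Take $t:=1/s_0$ and $a:=\eps^{-1/4}$. For small $\eps$ we have $12\le a\le t$ and $d\circ F\le1$, and the left side of \eqref{energy} is at most $1+4/\pi<3$. Also $a2^{-j_0}\le2\eps^{1/4}$ and $2^{j_1}/t\le\eps^{1/2}$. Proposition~\ref{transfer} and \eqref{fest} give
\[
K(0)B-CB\eps^{1/4}\le C\,\omega\big(\tfrac12\log\tfrac a4\big).
\]
Letting $\eps\to0$, we see that $\omega\not\to0$. By Lemma~\ref{modulus}, $D$ does not have the visibility property.
\end{proof}

\subsection{Kobayashi balls and hyperplanes}
The following lemma says that the sets $E_t(y)$ are exponentially thin. Qualitative statements of this kind are \cite[Theorem 4.1]{Zim}, for $\mathcal C^{1,\alpha}$ boundaries, and \cite[Lemma 3]{Nik}.

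\begin{lemma}\label{hyper}
There are $C,\alpha>0$ with the following property. For every $y\in D$ and $1\le t\le\rho(y)$, there is a complex affine hyperplane $H$ missing $D$ such that
\[
\dist(z,H)\le Ce^{-\alpha t},\qquad z\in E_t(y).
\]
\end{lemma}

\begin{proof}
Put $a:=\tanh t$ and $b:=\tanh\rho(y)$, so that $\frac12<a\le b$ and $\frac{1+a}{1-a}=e^{2t}$. Let $\varphi$ be a complex geodesic with $\varphi(0)=0$ and $\varphi(b)=y$, and let $\tilde\varphi$ be a dual map. Recall that a holomorphic function $g$ on $\D$ with $\Re g\ge0$ satisfies
\begin{equation}\label{harn}
e^{-2t}|g(0)|\le|g(a)|\le e^{2t}|g(0)| .
\end{equation}

Let $g_0(\zeta):=\tilde\varphi(\zeta)\cdot\varphi(\zeta)/\zeta\in H^1$. By \eqref{dual},
\[
\Re g_0\ge r_0\|\tilde\varphi\|\ge\frac{r_0}R|g_0|\quad\text{a.e. on }\partial\D .
\]
Taking Poisson integrals, we find that in $\D$ the function $\Re g_0$ is positive and dominates both $r_0\|\tilde\varphi\|$ and $\frac{r_0}R|g_0|$. Fix $\gamma\in(0,1)$ with $\cos\frac{\gamma\pi}2<r_0/R$. Then $g_0^{1/\gamma}$ has positive real part, and \eqref{harn} gives
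\[
R\|\tilde\varphi(a)\|\ge a|g_0(a)|\ge\tfrac12e^{-2\gamma t}|g_0(0)|\ge\tfrac{r_0}2e^{-2\gamma t}\|\tilde\varphi(0)\| .
\]
So $\tilde\varphi(a)\ne0$ and, with $\alpha:=2(1-\gamma)$,
\begin{equation}\label{gain}
e^{-2t}\|\tilde\varphi(0)\|\le Ce^{-\alpha t}\|\tilde\varphi(a)\| .
\end{equation}
Define $\ell(z):=\tilde\varphi(a)\cdot(\varphi(a)-z)/\|\tilde\varphi(a)\|$.

Let $z\in E_t(y)$. Since $k_D(z,y)\le k_\D(a,b)$, there is a holomorphic $\chi:\D\to D$ with $\chi(a)=z$ and $\chi(b)=y$. We can write
\[
\tilde\varphi(\zeta)\cdot(\varphi(\zeta)-\chi(\zeta))=(\zeta-b)(1-b\zeta)g(\zeta),\qquad g\in H^1 .
\]
On $\partial\D$ we have $(\zeta-b)(1-b\zeta)=\zeta|1-b\zeta|^2$. So \eqref{dual} gives $\Re g\ge0$ there, and hence in $\D$. Also $|g(0)|\le2R\|\tilde\varphi(0)\|$ and $(b-a)(1-ab)\le2(1-a)^2\le8e^{-4t}$. From \eqref{harn} and \eqref{gain} we obtain
\begin{equation}\label{ell1}
|\ell(z)|\le Ce^{-\alpha t},\qquad z\in E_t(y).
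\end{equation}

Now let $z\in D$ be arbitrary, and put $G:=\tilde\varphi\cdot(\varphi-z)$. The $H^1$ function $(G(\zeta)-G(0))/\zeta+\overline{G(0)}\zeta$ has real part $\Re(\bar\zeta G)\ge0$ on $\partial\D$. Evaluating it at $a$ gives
\[
\Re G(a)\ge(1-a^2)\Re G(0)\ge-Ce^{-2t}\|\tilde\varphi(0)\| .
\]
By \eqref{gain}, there is a constant $C_1$ such that $\Re\ell>-C_1e^{-\alpha t}$ on $D$. In view of \eqref{ell1}, the hyperplane $H:=\{\ell=-C_1e^{-\alpha t}\}$ has the required properties.
\end{proof}

\subsection{Chains of discs}\label{chains}
Assume that $D$ does not have the visibility property. As in \cite{BZ,BNT}, we cut geodesics into pieces of bounded length and estimate the Euclidean size of each piece.

By Lemma~\ref{modulus}, there are $c>0$, a sequence of numbers $T\to\infty$, $T\ge2$, and for each of them points $y\in D$ and $x\in E_T(y)$ with $\|x-y\|\ge3c$. We omit the dependence on $T$ from the notation, and pass to subsequences freely.

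On a geodesic from $x$ to $y$ take points $x_0=x,\dots,x_N=y$, with $k_D(x,x_j)=jh$ for $j<N$ and $k_D(x_{N-1},y)\le h$. Put $t_j:=T+jh-1$ for all $j\ge0$, and
\[
\Delta_j:=\{x_j+\zeta(x_{j+1}-x_j):|\zeta|\le1\},\qquad0\le j<N.
\]
By \eqref{step}, $\Delta_j\subset D$, and its points are at Kobayashi distance at most $k_\D(0,\frac12)<1$ from $x_j$. Hence
\begin{equation}\label{inE}
\Delta_j\cup\{y\}\subset E_{t_j}(y),\qquad0\le j<N.
\end{equation}
Let $m<N$ be the largest index with $\|x_m-y\|\ge c$. Then
\begin{equation}\label{length}
\sum_{j=0}^m\|x_{j+1}-x_j\|\ge2c .
\end{equation}

\begin{lemma}\label{line}
Suppose that there are $C_0,\alpha>0$ and, for every large $T$ in the sequence, a complex line $L$ missing $D$ such that
\[
\dist(z,L)\le C_0e^{-\alpha t_j},\qquad z\in\Delta_j\cup\{y\},\quad0\le j\le m .
\]
Then \eqref{L} fails.
\end{lemma}

\begin{proof}
Let $s_j:=2C_0e^{-\alpha t_j}$ for $0\le j\le m$. The orthogonal projection of $\Delta_j$ to $L$ is a disc contained in $L_{s_j}$, of radius $r_j\ge\|x_{j+1}-x_j\|-s_j$. The projections of $x_m$ and $y$ lie in $L_{s_m}$, and for large $T$ they are at least $c/2$ apart.

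Thus, for $s\ge s_j$, the convex set $L_s$ has diameter at least $c/2$. It contains a disc of radius $r_j$ and a point at distance at least $c/4$ from its center, so $\area(L_s)\ge cr_j/4$. Integrate over the nonoverlapping intervals $[s_j,e^{\alpha h}s_j]$ and use \eqref{length}:
\[
\int_{s_m}^{e^{\alpha h}s_0}\area(L_s)\frac{ds}s\ge\frac{\alpha hc}4\Big(2c-\sum_{j=0}^ms_j\Big).
\]
Since $\sum_js_j\to0$ as $T\to\infty$, condition \eqref{L} fails for $c/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case (a)]
Let $n=2$, assume that visibility fails, and take the chains above. By Lemma~\ref{hyper}, there are complex lines $H_j=\{\ell_j=0\}$ missing $D$ such that $|\ell_j|\le\eps_j:=Ce^{-\alpha t_j}$ on $E_{t_j}(y)$. Here $\ell_j$ is affine, and its linear part $\ell_j'$ has norm $1$.

Let $e,e'$ be an orthonormal basis of $\C^2$ with $e$ parallel to $x_m-y$. For $j\le m$, both $x_m$ and $y$ lie in $E_{t_j}(y)$. So $|\ell_j'(e)|\le2\eps_j/c$, and $|\ell_j'(e')|\ge\frac12$ for large $T$. If $z=y+\zeta e+\zeta'e'\in E_{t_j}(y)$, then $|\zeta|\le2R$ and
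\[
\tfrac12|\zeta'|\le|\ell_j(z)|+|\ell_j(y)|+|\zeta\,\ell_j'(e)|\le C\eps_j .
\]
It follows that $|\ell_m(z)|\le|\ell_m(y)|+|\zeta\,\ell_m'(e)|+|\zeta'|\le C\eps_j$. By \eqref{inE}, Lemma~\ref{line} applies with $L=H_m$, so \eqref{L} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{segment}]
Take the chains above, with $x\to p$ and $y\to q$; then $p\ne q$. Let $H_j$ be the hyperplane given by Lemma~\ref{hyper} for $t=t_j$. Along a subsequence, $H_0$ converges to a hyperplane which misses $D$ and contains $p$ and $q$. So $[p,q]\subset\partial D$, and the complex line through $p$ and $q$ misses $D$.

Suppose that $(1-\theta)q+\theta p$ is a Goldilocks point for some $\theta\in(0,1]$, with corresponding neighborhood $U$. Put $z_j:=(1-\theta)y+\theta x_j$. For $j<N$ we have $\delta_D(z_j)\le\dist(z_j,H_j)\le Ce^{-\alpha t_j}$. The disc $(1-\theta)y+\theta\Delta_j\subset D$ has center $z_j$ and radius $\|z_{j+1}-z_j\|$. Hence
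\[
\|z_{j+1}-z_j\|\le M_U(Ce^{-\alpha t_j})\quad\text{whenever }z_j\in U .
\]
By the Goldilocks condition, the sum over $j$ of the right-hand sides tends to $0$ as $T\to\infty$. Since $z_0\to(1-\theta)q+\theta p$, induction shows that all $z_j$ lie in $U$ for large $T$, and that $\|z_N-z_0\|\to0$. This contradicts $\|z_N-z_0\|\ge3\theta c$. The set of Goldilocks points is open in $\partial D$, so $q$ is not a Goldilocks point either.
\end{proof}

\section{Points of infinite type}\label{secinf}

In this section $\partial D$ is $\mathcal C^\infty$. The Minkowski functional $\mu$ of $D$ is then convex, Lipschitz, and smooth away from $0$. A line $p+\C X$ has \emph{infinite order of contact} with $\partial D$ at $p$ if $\mu(p+\zeta X)-1=O(|\zeta|^M)$ as $\zeta\to0$, for every $M$.

For $p\in\partial D$, let $V_p$ be the complex tangent space, viewed as a linear space. For $X\in V_p$ put
\[
\psi_p(X):=\mu(p+X)-1,\qquad\Psi_p(X):=\max_{|\zeta|\le1}\psi_p(\zeta X).
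\]
Both functions are convex and nonnegative, and vanish at $0$. Also $\Psi_p(\zeta X)\le\Psi_p(X)$ for $|\zeta|\le1$.

Fix an integer $M\ge2$, and let $P_p$ be the Taylor polynomial of degree $M$ of $\psi_p$ at $0$. Uniformly in $p$,
\begin{equation}\label{taylor}
|\psi_p(X)-P_p(X)|\le C\|X\|^{M+1},\qquad X\in V_p .
\end{equation}
All norms on the polynomials of degree at most $M$ in $\Re\zeta,\Im\zeta$ are equivalent, so
\begin{equation}\label{poly}
\max_{|\zeta|\le\lambda}|P_p(\zeta X)|\le C\lambda^M\max_{|\zeta|\le1}|P_p(\zeta X)|,\qquad\lambda\ge1 .
\end{equation}

\begin{lemma}\label{flat}
Let $X,Z\in V_p$.
\begin{enumerate}
\item[(i)] If $\lambda\ge1$, then $\Psi_p(\lambda X)\le C\lambda^M\Psi_p(X)+C\|\lambda X\|^{M+1}$.
\item[(ii)] If $\|X\|,\|Z\|\le2R$ and $\psi_p(Z+\zeta X)\le s$ for all $|\zeta|\le1$, then $\Psi_p(\tau X)\le C(s+\tau^{M+1})$ for $0<\tau\le1$.
\end{enumerate}
\end{lemma}

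\begin{proof}
Part (i) follows from \eqref{taylor} and \eqref{poly}.

For (ii), convexity gives $0\le\psi_p(\tau(uZ+\zeta X))\le s$ on the cone $\{(u,\zeta)\in\R\times\C:|\zeta|\le u\le1\}$. By \eqref{taylor}, the polynomial $(u,\zeta)\mapsto P_p(\tau(uZ+\zeta X))$ is bounded there by $s+C\tau^{M+1}$. The cone has nonempty interior. By equivalence of norms, the polynomial is therefore bounded by $C(s+\tau^{M+1})$ on $\{0\}\times\overline\D$. Apply \eqref{taylor} once more.
\end{proof}

Assume that $D$ does not have the visibility property, and take the chains of Subsection~\ref{chains}. Let $p\in\partial D$ be nearest to $y$, let $\nu$ be the outer unit normal at $p$, and let $w(z):=\langle p-z,\nu\rangle$. Then $\pi(z):=z-p+w(z)\nu$ is the orthogonal projection of $z-p$ to $V_p$. By \eqref{dini}, \eqref{pick} and the Lipschitz property of $\mu$,
\begin{equation}\label{cap}
|w(z)|\le Ce^{-2t},\qquad\psi_p(\pi(z))\le Ce^{-2t},\qquad z\in E_t(y).
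\end{equation}
Put $Z_j:=\pi(x_j)$ for $j\le N$, so that $Z_N=0$, and $Z_j:=0$ for $j>N$. Let
\[
X_j:=Z_{j+1}-Z_j,\qquad\tau_j:=e^{-2t_j/(M+1)} .
\]
From \eqref{inE}, \eqref{cap} and Lemma~\ref{flat}(ii) we get
\begin{equation}\label{Xflat}
\Psi_p(\tau_jX_j)\le C\tau_j^{M+1},\qquad j\ge0 .
\end{equation}
The main point is that the sums $Z_j$ inherit this estimate, although we have no bound on $\sum\|X_j\|$.

\begin{lemma}\label{sums}
For all $j\ge0$ and $\tau_j\le\tau\le1$, we have $\Psi_p(\tau Z_j)\le C\tau^{M+1}$.
\end{lemma}

\begin{proof}
Let $A_j:=\tau_j^{-M-1}\Psi_p(\tau_jZ_j)$, and let $l\ge1$ be an integer. Since $Z_j=Z_{j+l}-\sum_{i=j}^{j+l-1}X_i$, convexity gives
\[
\Psi_p(\tau_jZ_j)\le\frac12\Psi_p(2\tau_jZ_{j+l})+\frac1{2l}\sum_{i=j}^{j+l-1}\Psi_p(2l\tau_jX_i).
\]
Apply Lemma~\ref{flat}(i) with $\lambda=2\tau_j/\tau_{j+l}$ to the first term, and with $\lambda=2l\tau_j/\tau_i$ to the others. Together with \eqref{Xflat}, this yields
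\[
A_j\le C_1\frac{\tau_{j+l}}{\tau_j}A_{j+l}+C_2(l)=C_1e^{-2lh/(M+1)}A_{j+l}+C_2(l).
\]
Neither constant depends on $j$ or $T$, and $C_1$ does not depend on $l$. Fix $l$ so that the coefficient of $A_{j+l}$ is at most $\frac12$. As $A_j=0$ for $j\ge N$, downward induction gives $A_j\le2C_2(l)$ for all $j$. Lemma~\ref{flat}(i) with $\lambda=\tau/\tau_j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contact}]
Assume that visibility fails. Along a subsequence, $y$ and $p$ tend to a point $q\in\partial D$, and $x_m\to q+Y$ with $\|Y\|\ge c$. By \eqref{cap}, $Z_m\to Y\in V_q$ and $\psi_q(Y)=0$. So $[q,q+Y]\subset\partial D$.

This subsequence does not depend on $M$, and $\tau_m\to0$ for each $M$. Hence Lemma~\ref{sums} gives $\Psi_q(\tau Y)=O(\tau^{M+1})$ for every $M$. For $0\le\theta<1$, convexity yields
\[
0\le\psi_q(\theta Y+\zeta Y)\le(1-\theta)\,\psi_q\Big(\frac{\zeta Y}{1-\theta}\Big).
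\]
Thus $q+\C Y$ has infinite order of contact with $\partial D$ at every point of $[q,q+Y)$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case (b)]
Assume that visibility fails, and let $q$ and $Y$ be as in the previous proof. By hypothesis, $q+\C Y$ is the only line with infinite order of contact at $q$. So for each unit vector $X\in V_q$ orthogonal to $Y$, the function $\zeta\mapsto\psi_q(\zeta X)$ has a nonzero Taylor coefficient.

By compactness and continuity, we can fix $M$ so that, for large $T$, we have $\max_{|\zeta|\le1}|P_p(\zeta X)|\ge1/C$ for all unit vectors $X\in V_p$ orthogonal to $Z_m$. By \eqref{poly} and \eqref{taylor},
\begin{equation}\label{lower}
\|X\|^M\le C\Psi_p(X)+C\|X\|^{M+1},\qquad X\in V_p,\ X\perp Z_m,\ \|X\|\le1 .
\end{equation}

Let $j\le m$, and let $W$ be either $X_j$ or $Z_j$. Write $W=\zeta Z_m+W^\perp$ with $W^\perp\perp Z_m$. For large $T$ we have $\|Z_m\|\ge c/2$, so $|\zeta|\le C$. Since $\tau_j\ge\tau_m$, estimate \eqref{Xflat} and Lemmas~\ref{sums} and \ref{flat}(i) give
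\[
\Psi_p(\tau_jW^\perp)\le\tfrac12\Psi_p(2\tau_jW)+\tfrac12\Psi_p(2\tau_j\zeta Z_m)\le C\tau_j^{M+1}.
\]
Applying \eqref{lower} to $\tau_jW^\perp$, we find $\|W^\perp\|\le C\tau_j^{1/M}$.

Together with \eqref{cap}, this shows that $\Delta_j\cup\{y\}$ lies within distance $C\tau_j^{1/M}$ of the line $L:=p+\C Z_m$, which misses $D$. By Lemma~\ref{line}, condition \eqref{L} fails.
\end{proof}

\section{Examples and the proof of Theorem~\ref{counter}}\label{secex}

Fix a smooth even function $\Theta$ on $\R$ with $\Theta=0$ on $[-1,1]$, $0\le\Theta''\le1$, and $\Theta''=1$ outside $[-2,2]$.

\begin{exam}\label{transv}
Let $\chi$ be a smooth, even, strictly convex function equal to $e^{-1/|t|}$ near $0$, and let
\[
D:=\{z\in\C^3:|z_0|^2+\Theta(\Re z_1)+(\Im z_1)^2+\chi(|z_2|)<1\}.
\]
The points $(1,t,0)$, $-1\le t\le1$, form a complex tangential segment. They are not Goldilocks points, since at depth $r$ below them there are discs of radius comparable to $1/\log(1/r)$ in the $z_2$ direction. So the results of \cite{BNT,BZ2,Okt,Nik} quoted in the introduction do not apply.

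Along any segment of $\partial D$, each of the four convex summands is affine. Hence the segment is parallel to the $\Re z_1$ axis, and its complex line has order of contact $2$. By Theorem~\ref{contact}, $D$ has the visibility property.
\end{exam}

\begin{exam}\label{nonunif}
The conclusion of Corollary~\ref{logint} does not imply visibility, even in $\C^2$. Let $I_k:=[2^{-k},2^{-k}+4^{-k}]$ for $k\ge2$. Define $\psi\in\mathcal C^{1,1}(\R)$ by $\psi(0)=\psi'(0)=0$, $\psi''=\exp(-4^k)$ on $I_k$, and $\psi''=1$ elsewhere. Let
\[
D:=\{z\in\C^2:\Re z_2>\psi(\Re z_1),\ \|z\|<1\}.
\]
A complex line which misses $D$ and contains a boundary segment has the form
\[
z_2=\psi(\eta)+\psi'(\eta)(z_1-\eta)+i\gamma,\qquad\eta,\gamma\in\R.
\]
The function $\psi''$ has a positive lower bound near each $\eta\ne0$, and $\psi(\xi)=\xi^2/2+O(|\xi|^3)$ near $0$. So on each bounded part of such a line, $d$ is at least a positive multiple of $(\Re z_1-\eta)^2$. Thus $\log d$ is locally integrable there.

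On the other hand, take $\eta=2^{-k}$ and $\gamma=0$. For $s\ge\exp(-4^k)$, the set $L_s$ contains the points of $L$ with $\Re z_1\in I_k$ and $|\Im z_1|\le\frac14$. Hence $\diam L_s\ge\frac12$, and the integral of $\area(L_s)/s$ over $[\exp(-4^k),\exp(-4^k/2)]$ is at least $\frac14$. So \eqref{L} fails, and $D$ does not have the visibility property.
\end{exam}

In the last construction, the flat direction changes with the scale. A line can take advantage of essentially one range of scales, whereas an analytic disc can use all of them.

\begin{proof}[Proof of Theorem~\ref{counter}]
For $l>0$ put $\Theta_l(t):=l^2\Theta(t/l)$. This function vanishes on $[-l,l]$ and is at most $t^2/2$. Since $\Theta_l''=1$ outside an interval of length $4l$,
\[
\Theta_l(t+u)+\Theta_l(t-u)-2\Theta_l(t)\ge u^2-4l|u| .
\]
In particular,
\begin{equation}\label{second}
\Theta_l(t+u)+\Theta_l(t-u)-2\Theta_l(t)\le\sigma\ \Longrightarrow\ |u|\le8l+\sqrt{2\sigma}.
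\end{equation}
For $j\ge1$ let
\begin{gather*}
A_j:=e^{j^2},\qquad\kappa_j:=e^{-A_j},\qquad l_j:=\frac1{jA_{j+1}},\\
e_j:=\big(\cos\tfrac1j,\sin\tfrac1j\big),\qquad n_j:=\big(-\sin\tfrac1j,\cos\tfrac1j\big),
\end{gather*}
and define, for $\eta\in\R^2$,
\[
G(\eta):=\sum_{j\ge1}\kappa_j\big[\Theta_{l_j}(\eta\cdot e_j)+\Theta_{l_{j+1}}(\eta\cdot n_j)\big].
\]
This convex function is $\mathcal C^\infty$, because $\sum_j\kappa_jl_{j+1}^{-M}<\infty$ for every $M$. Let
\[
r(z):=|z_0|^2+\Theta(\Re z_1)+\Theta(\Re z_2)+G(\Im z_1,\Im z_2),\qquad D:=\{r<1\}\subset\C^3 .
\]
The function $r$ is smooth, convex and proper, and $r(0)=0$. So $D$ is a bounded convex domain with $\mathcal C^\infty$ boundary.

\smallskip
{\it Step 1. The domain satisfies \eqref{L}.}
Let $L$ be a line missing $D$, with unit direction $v=(v_0,v_1,v_2)$. Replacing $v$ by $iv$ if necessary, we have either $|v_0|\ge\frac12$ or $\|(\Im v_1,\Im v_2)\|\ge\frac12$.

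For $s\le1$, let $u(s)$ be the supremum of the numbers $u\ge0$ such that $z\pm uv\in L_s$ for some $z$, with $u(s)=0$ if $L_s=\emptyset$. Then $\area(L_s)\le Cu(s)$. Since $1\le r\le1+Cs$ on $L_s$, for such $z$ and $u$ we have
\[
r(z+uv)+r(z-uv)-2r(z)\le Cs .
\]
By convexity, the same bound holds for every summand of $r$.

If $|v_0|\ge\frac12$, this gives $u(s)\le C\sqrt s$, which suffices. Otherwise, let $e\in\R^2$ be the unit vector in the direction of $(\Im v_1,\Im v_2)$, and put $\sigma_j:=\kappa_jl_{j+1}^2$. For $s\le\sigma_j$, \eqref{second} gives
\[
u(s)|e\cdot e_j|\le Cl_j,\qquad u(s)|e\cdot n_j|\le Cl_{j+1}.
\]
In particular $u(s)\le Cl_j$. As $\log(1/\sigma_{j+1})\le CA_{j+1}$ and $A_{j+1}l_{j+1}\le e^{-2j}$, we obtain
\[
\int_{\sigma_{j+1}}^{\sigma_j}\area(L_s)\frac{ds}s\le C\min\Big\{\frac1j,\ \frac{e^{-2j}}{|e\cdot n_j|}\Big\}.
\]
For $j<j'$ we have $|e\cdot n_j|+|e\cdot n_{j'}|\ge\sin(\frac1j-\frac1{j'})\ge\frac1{\pi j^2}$. So at most one index $j$ satisfies $|e\cdot n_j|<\frac1{10j^2}$. Therefore
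\[
\int_0^{\sigma_J}\area(L_s)\frac{ds}s\le\frac CJ+C\sum_{j\ge J}j^2e^{-2j}.
\]
The right-hand side is independent of $L$ and tends to $0$ as $J\to\infty$.

\smallskip
{\it Step 2. The domain does not satisfy \eqref{H}.}
For a large integer $k$, define $j=j(k)$ by $\kappa_{j+1}\le4^{-k}<\kappa_j$, and put $b_k:=l_je_j\in\R^2$. Each large $j$ occurs for at least $A_{j+1}/2$ values of $k$. Thus $\sum\|b_k\|=\infty$, while $b_k\to0$. Given a large $k_0$, choose $k_1$ so that
\[
\frac1{2K_0}\le B:=\sum_{k=k_0}^{k_1}\|b_k\|\le\frac1{K_0}.
\]
Let $f:\HH\to\C^2$ be the corresponding sum \eqref{deff}, and let $F:=(1,f)$. This map takes values in the hyperplane $\{z_0=1\}$, which misses $D$. As $\|f\|\le1$, we have $r\circ F=1+G(\Im f)$.

Let $x\in[2^k,2^{k+1}]$ with $k_0\le k\le k_1$, and let $j=j(k)$. Then $\Im f(x)$ is a multiple of $e_j$ of length at most $l_j$. The terms of index at most $j$ in $G(\Im f(x))$ vanish, and the others add up to at most $\kappa_{j+1}\le4^{-k}$. Since $F(x)/r(F(x))\in\overline D$ by convexity, it follows that $d(F(x))\le2\cdot4^{-k}$. For all other real $x$ we have $d(F(x))=0$. Hence $F\in\mathcal F_D$.

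The first coordinate of $\sum b_k$ is at least $B\cos1$. Using \eqref{fest} with $a=2^{k_0/2}$ and $t\to\infty$, we get
\[
\sup_{t\ge a}\|F(ia)-F(it)\|\ge B\big(K(0)\cos1-C2^{-k_0/2}\big).
\]
This stays bounded away from $0$ as $k_0\to\infty$, so \eqref{H} fails. By Theorem~\ref{discs}, $D$ does not have the visibility property.
\end{proof}

\end{document}
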